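\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\ord}{{\rm ord}}

\title[Pseudo-automorphisms with distinct dynamical degrees]{Reflection groups, quartic surfaces and pseudo-automorphisms of blow-ups of $\BP^3$ with distinct dynamical degrees}
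\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct pseudo-automorphisms of iterated blow-ups of $\BP^3$ whose first and second dynamical degrees are different, which is impossible for biregular automorphisms. Six blow-ups along smooth curves suffice, and the ratios of the logarithms of the two degrees are dense in the whole interval allowed by log-concavity. We also obtain examples whose degrees are multiplicatively independent units of any degree $r \ge 3$. For $r \ge 4$, these are not birationally conjugate to automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

All varieties below are complex and projective, unless the context says otherwise.

A birational self-map $f$ of a threefold has two non-trivial dynamical degrees $d_1(f)$ and $d_2(f)$ (see Section 2). It is called {\it cohomologically hyperbolic} when they differ. This paper answers the following question (Theorem \ref{main}).

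\begin{question}\label{ques}
\begin{enumerate}
\item Does some iterated blow-up of $\BP^3$ carry a pseudo-automorphism $f$ with $d_1(f) \ne d_2(f)$?
\item If so, how far apart can $d_1(f)$ and $d_2(f)$ be?
\end{enumerate}
\end{question}

We use the following terminology.

\begin{definition}\label{def1}
An {\it iterated blow-up} of $\BP^3$ is a threefold obtained from $\BP^3$ by finitely many blow-ups along smooth centers. A birational map between smooth varieties is a {\it pseudo-isomorphism} if neither it nor its inverse contracts a divisor. It is a {\it pseudo-automorphism} if in addition the source and the target agree.

Let $f$ be a birational self-map of a threefold $X$. We call $f$ {\it primitive} if it preserves no rational fibration over a curve or a surface. We say that $f$ is {\it of Kummer type} if there are an abelian threefold $A$, an automorphism $g$ of the variety $A$ and a dominant rational map $\nu : A \dashrightarrow X$ such that $\nu \circ g = f^n \circ \nu$ for some $n \ge 1$.
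\end{definition}

The biregular version of Question \ref{ques} arose from Bedford's question on automorphisms of positive entropy of blow-ups of $\BP^3$. Truong \cite{Tr17} proved the equality $d_1 = d_2$ for large classes of blow-ups. The work of Lesieutre \cite{Le18} gives it for all of them:

\begin{theorem}\label{les}
An automorphism of positive entropy of an iterated blow-up of $\BP^3$ has an iterate which is not primitive. Consequently $d_1(f) = d_2(f)$ for every automorphism $f$ of an iterated blow-up of $\BP^3$.
\end{theorem}

\begin{remark}\label{rem1}
Pseudo-automorphisms with $d_1 > 1$ of iterated blow-ups of $\BP^3$ were constructed by Bedford and Kim \cite{BK14}, Perroni and Zhang \cite{PZ14}, Blanc \cite{Bl13}, Bedford, Cantat and Kim \cite{BCK14}, and Bedford, Diller and Kim \cite{BDK15}. Kuznetsova \cite{Ku22} showed that certain of Blanc's examples are not birationally conjugate to automorphisms. As far as we know, $d_1 = d_2$ in every earlier example on an iterated blow-up of $\BP^3$.
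\end{remark}

\begin{remark}\label{rem2}
Smooth rational threefolds with automorphisms satisfying $d_1 \ne d_2$ do exist. The first was found by Oguiso and Truong \cite{OT15}, and Oguiso \cite{Og19} produces such automorphisms from Pisot units. These maps are of Kummer type. By Theorem \ref{les}, the threefolds are not iterated blow-ups of $\BP^3$.
\end{remark}

If $d_1(f) > 1$, log-concavity of the dynamical degrees gives
$$\frac{1}{2} \le \frac{\log d_2(f)}{\log d_1(f)} \le 2\,\, .$$
We prove that Question \ref{ques} (1) has an affirmative answer, and that no subinterval of this range can be excluded.

\begin{theorem}\label{main}
Let $S \subset \BP^3$ be any smooth quartic surface containing three pairwise disjoint lines. In the following statements, all centers are smooth curves on the strict transform of $S$, and all maps fix this strict transform pointwise.
\begin{enumerate}
\item There is an iterated blow-up of $\BP^3$ along six curves with a pseudo-automorphism $f$ such that
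$$d_1(f) = \theta^2 = 566.28\ldots\,\, ,\quad d_2(f) = \theta'^{\,2} = 405.60\ldots\,\, .$$
Here $\theta$ and $\theta'$ are the largest roots of $z^3 - 23z^2 - 19z + 1$ and $z^3 - 19z^2 - 23z + 1$.
\item The numbers $\log d_2(f)/\log d_1(f)$, for pseudo-automorphisms $f$ with $d_1(f) \ne d_2(f)$ of iterated blow-ups of $\BP^3$ along six curves, are dense in $[1/2, 2]$.
\item For each $r \ge 3$, there are an iterated blow-up $X$ of $\BP^3$ along $r+3$ curves, a subspace $V \subset N^1(X)_{\Q}$ of dimension $r$, and a group of pseudo-automorphisms of $X$ which acts on $V$ through a Zariski dense subgroup of ${\rm SL}(V)$. This group contains an element $f$ such that $d_1(f)$ and $d_2(f)$ are multiplicatively independent algebraic units of degree $r$.
\item The maps $f$ in (1), (2) and (3) are primitive, together with all their iterates, and are not of Kummer type. If $r \ge 4$, the map $f$ in (3) can be chosen so that no iterate of it is birationally conjugate to an automorphism of a smooth projective threefold.
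\end{enumerate}
\end{theorem}

For instance, one may take for $S$ the surface $x_0^4 - x_1^4 = x_2^4 - x_3^4$. It contains the disjoint lines $x_0 - \zeta x_1 = x_2 - \zeta x_3 = 0$, where $\zeta^4 = 1$. As $S$ varies, each example gives uncountably many birational conjugacy classes with the same dynamical degrees (Corollary \ref{cor61}).

Two disjoint lines on $S$ make $\BP^3$ birational to a $\BP^1$-bundle with $S$ as a bisection. We use elementary transformations of this bundle which fix $S$ pointwise (Section 4). Such a map does not disturb blow-ups along other curves of $S$. This principle is due to Blanc \cite{Bl13}, who applied it to involutions fixing a cubic hypersurface. Fiberwise transformations fixing a quartic surface also appear in the work of Araujo, Corti and Massarenti \cite{ACM23}.

Our transformations are not involutions, and each of them is a pseudo-isomorphism between two {\it different} blow-ups. Nevertheless, after a natural identification of the N\'eron--Severi groups, each acts as a reflection, and we are free to choose its degree. In this way we realize, up to finite index, the Weyl group of every $3 \times 3$ generalized Cartan matrix with off-diagonal entries $\le -2$ (Theorem \ref{thm51}). When the matrix is not symmetrizable, a suitable Coxeter element has a Pisot unit as its leading eigenvalue, and this forces $d_1 > d_2$ (Section 3). Part (4) is proved in Section 6.

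We do not determine which numbers occur as dynamical degrees. In particular we leave open:

\begin{question}\label{ques2}
Does every Pisot unit have a power which is the first dynamical degree of a pseudo-automorphism of an iterated blow-up of $\BP^3$?
\end{question}

\section{Dynamical degrees and pseudo-isomorphisms.}

This section collects the known facts that we need. Let $X$ be a smooth threefold, $H$ an ample class and $f \in {\rm Bir}\,(X)$. The {\it $p$-th dynamical degree} is
$$d_p(f) = \lim_{n \to \infty} \big((f^n)^*(H^p) \cdot H^{3-p}\big)^{1/n} \ge 1\,\, .$$
By Dinh and Sibony \cite{DS05}, the limit exists and is invariant under birational conjugation. One has $d_p(f^n) = d_p(f)^n$ for $n \ge 1$, and
$$d_2(f) = d_1(f^{-1})\,\, ,\quad d_2(f) \le d_1(f)^2\,\, ,\quad d_1(f) \le d_2(f)^2\,\, .$$

We regard prime divisors as valuations of the function field. A birational map between smooth threefolds is then a pseudo-isomorphism exactly when it induces a bijection between their sets of prime divisors. Pull-back by pseudo-isomorphisms is functorial on $N^1$ and preserves the canonical class. Writing $\rho$ for the spectral radius, we therefore have for a pseudo-automorphism $f$
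\begin{equation}\label{eq21}
d_1(f) = \rho\big(f^* | N^1(X)\big)\,\, ,\quad d_2(f) = \rho\big((f^*)^{-1} | N^1(X)\big)\,\, .
\end{equation}

The next two statements are consequences of the product formula of Dinh and Nguyen. See \cite[Corollary 1.2]{DN11} for (1) and \cite[Theorem 4.1]{OT15} for (2). Both are recalled in \cite[Section 2]{Og19}.

\begin{theorem}\label{thm21}
\begin{enumerate}
\item Two birational self-maps which are semi-conjugate by a generically finite dominant rational map have the same dynamical degrees.
\item If $d_1(f) > d_2(f)$, then $f$ is primitive.
\end{enumerate}
\end{theorem}

\section{Reflection groups and Pisot units.}

Here we study the linear groups which will act on our N\'eron--Severi groups. Propositions \ref{prop31} and \ref{prop32} will give Theorem \ref{main} (1) and (2), and Corollary \ref{cor31} will give (3). In rank three, groups of this kind go back to Kac and Vinberg \cite{KV67}.

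\begin{setup}\label{set31}
Let $(m_{ij})$ be a $3 \times 3$ integer matrix with $m_{ii} = 0$ and $m_{ij} \ge 2$ for $i \ne j$. Put
$$P_+ = m_{12}m_{23}m_{31}\,\, ,\quad P_- = m_{21}m_{32}m_{13}\,\, ,$$
$$T_{\pm} = P_{\pm} + m_{12}m_{21} + m_{13}m_{31} + m_{23}m_{32} - 3\,\, .$$
Let $r \ge 3$, and write $\bar{k} = \min\{k, 3\}$ for $1 \le k \le r$. Let $V$ be the $\Q$-vector space with basis $\alpha_1, \ldots, \alpha_r$. Define linear forms $\varphi_k$ and reflections $s_k$ on $V$ by
$$\varphi_k(\alpha_l) = m_{\bar{k}\bar{l}} - 2\delta_{kl}\,\, ,\quad s_k(v) = v + \varphi_k(v)\alpha_k\,\, .$$
Let $W = \langle s_1, \ldots, s_r \rangle$. Let $W_0 \subset W$ consist of the products $s_{k_1} \cdots s_{k_n}$ in which every index occurs an even number of times. Then $W_0$ is a subgroup of finite index, it is contained in ${\rm SL}_r(\Z)$, and it contains the square of every element of $W$.
\end{setup}

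Recall that a {\it Pisot unit} is a real algebraic unit $> 1$ all of whose other Galois conjugates have absolute value $< 1$.

\begin{proposition}\label{prop31}
Assume that $r = 3$ and $P_+ > P_-$. Put $c = s_1s_2s_3$, $\theta = \rho(c)$ and $\theta' = \rho(c^{-1})$. Then the characteristic polynomial of $c$ is
$$\chi(z) = z^3 - T_+z^2 - T_-z + 1\,\, .$$
It is irreducible over $\Q$, its largest root is $\theta$, and $\theta$ is a Pisot unit. The number $\theta'$ is the largest root of $z^3 - T_-z^2 - T_+z + 1$, and
$$\theta > \theta' > 1\,\, ,\quad T_+ < \theta < T_+ + 1\,\, ,\quad T_- < \theta' < T_- + \sqrt{T_+}\,\, .$$
\end{proposition}

\begin{proof}
Expanding the product of the operators $1 + \alpha_k \otimes \varphi_k$ gives
$${\rm tr}\, c = 3 - 6 + \sum_{i<j} m_{ij}m_{ji} + m_{12}m_{23}m_{31} = T_+\,\, .$$
In the same way ${\rm tr}\, c^{-1} = {\rm tr}\, (s_3s_2s_1) = T_-$. Together with $\det c = -1$, this gives $\chi$. Now
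$$\chi(-1) = T_- - T_+ < 0\,\, ,\quad \chi(0) = 1\,\, ,\quad \chi(1) < 0\,\, ,\quad \chi(T_+) < 0 < \chi(T_+ + 1)\,\, .$$
So $\chi$ has no rational root, and its roots are $\theta \in (T_+, T_+ + 1)$, $\xi$ and $-\eta$, with $\xi, \eta \in (0, 1)$. In particular $\theta$ is a Pisot unit.

We have $\xi^{-1} - \eta^{-1} = T_- - \theta^{-1} > 0$, so $\theta' = \xi^{-1}$. From $\theta\xi\eta = 1$ we get $\theta' = \theta\eta < \theta$. Finally, $\theta'(\theta' - T_-) = T_+ - 1/\theta'$ lies between $0$ and $T_+$. This gives the bounds for $\theta'$.
\end{proof}

\begin{example}\label{ex31}
Let $m_{12} = 3$, and let the other five off-diagonal entries be $2$. Then $T_+ = 23$ and $T_- = 19$, so that $\theta = 23.796\ldots$ and $\theta' = 20.139\ldots$.
\end{example}

\begin{proposition}\label{prop32}
As the matrix in Proposition \ref{prop31} varies, the numbers $\log \theta'/\log \theta$ are dense in $[1/2, 1]$.
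\end{proposition}

\begin{proof}
Fix $\beta \in [1/2, 1)$. For a large integer $n$, take
$$m_{12} = m_{23} = m_{31} = n\,\, ,\quad m_{21} = m_{32} = m_{13} = \lceil n^{\beta} \rceil\,\, .$$
Then $P_+ > P_-$. Up to bounded factors, $T_+$ is $n^3$ and $T_-$ is $n^{3\beta}$, because $1 + \beta \le 3\beta$. Since also $3/2 \le 3\beta$, the bounds in Proposition \ref{prop31} show that $\log \theta'/\log \theta \to \beta$ as $n \to \infty$.
\end{proof}

Zariski closures of linear reflection groups are studied in general in \cite{ADLM25}. The case we need has a short direct proof.

\begin{proposition}\label{prop33}
If $P_+ > P_-$, then $W_0$ is Zariski dense in ${\rm SL}(V)$ for every $r \ge 3$.
\end{proposition}

\begin{proof}
Let $\fg \subset \fsl(V_{\C})$ be the Lie algebra of the Zariski closure of $W$. It is defined over $\Q$. It suffices to prove $\fg = \fsl(V_{\C})$.

Suppose first that $r = 3$. The Galois group of $\chi$ contains a $3$-cycle. The exponent vectors of the multiplicative relations among the roots of $\chi$ span a proper Galois stable subspace of $\Q^3$ containing $(1,1,1)$. This subspace must be $\Q(1,1,1)$. Hence $\fg$ contains the Cartan subalgebra ${\mathfrak h}$ of $\fsl_3$ centralizing $c$.

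On the plane $\langle \alpha_1, \alpha_2 \rangle$, the element $s_1s_2$ is not the identity, and has determinant $1$ and trace $m_{12}m_{21} - 2 \ge 2$. So it has infinite order. It also fixes a non-zero vector in $\ker \varphi_1 \cap \ker \varphi_2$. If $\fg = {\mathfrak h}$, some positive power of $s_1s_2$ would lie in the field $\Q[c]$ and have the eigenvalue $1$, so it would be the identity. Therefore $\fg$ contains a root space of ${\mathfrak h}$. It then contains the images of this root space under the $3$-cycle, and these three root spaces generate $\fsl_3$.

Now let $r \ge 3$ be arbitrary, and put $n = r-2$. We claim that the forms $\varphi_k$ have no common zero $v = \sum v_k\alpha_k \ne 0$. Indeed, such a zero has $v_3 = \cdots = v_r$, and $(v_1, v_2, v_3)$ solves a homogeneous linear system with determinant
$$-8 + 2(m_{12}m_{21} + n\,m_{13}m_{31} + n\,m_{23}m_{32}) + n(P_+ + P_-) > 0\,\, .$$
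From now on we work over $\C$. For $l \ge 3$, put
$$U_l = \langle \alpha_1, \alpha_2, \alpha_l \rangle\,\, ,\quad U_l' = \ker \varphi_1 \cap \ker \varphi_2 \cap \ker \varphi_l\,\, .$$
The same determinant with $n = 1$ shows that $V_{\C} = U_l \oplus U_l'$. The group $\langle s_1, s_2, s_l \rangle$ acts trivially on $U_l'$, so the case $r = 3$ gives $\fsl(U_l) \subset \fg$.

By the claim, a non-zero $\fg$-stable subspace is not contained in all the $U_l'$. So it contains some $U_l$, hence $\alpha_1$, hence every $U_l$. Thus $\fg$ acts irreducibly.

Write $U = U_3$ and $U' = U_3'$. The adjoint, standard, dual and trivial representations of $\fsl(U)$ are pairwise non-isomorphic. Hence
$$\fg = \fsl(U) \oplus (U \otimes M) \oplus (M' \otimes U^*) \oplus {\mathfrak z}$$
for some $M \subset U'^*$, $M' \subset U'$ and ${\mathfrak z} \subset \C\,{\rm id}_U \oplus {\mathfrak{gl}}(U')$. Both $U \oplus M'$ and the annihilator of $M$ in $U'$ are $\fg$-stable. By irreducibility, $M' = U'$ and $M = U'^*$. The first three summands now generate $\fsl(V_{\C})$.
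\end{proof}

\begin{corollary}\label{cor31}
If $P_+ > P_-$, then $W_0$ contains an element with real eigenvalues $\theta_1 > \cdots > \theta_r > 0$ such that, for integers $e_i$,
\begin{equation}\label{eq31}
\theta_1^{e_1} \cdots \theta_r^{e_r} = 1 \quad \Longrightarrow \quad e_1 = \cdots = e_r\,\, .
\end{equation}
Each $\theta_i$ is an algebraic unit of degree $r$.
\end{corollary}

\begin{proof}
By a theorem of Prasad and Rapinchuk \cite{PR03}, every Zariski dense subgroup of ${\rm SL}_r(\R)$ contains an element which has real eigenvalues of distinct absolute values and generates a Zariski dense subgroup of a maximal torus. The square of such an element of $W_0$ has positive eigenvalues satisfying (\ref{eq31}). Its characteristic polynomial is irreducible, since a proper monic factor over $\Z$ would have constant term $\pm 1$, against (\ref{eq31}).
\end{proof}

\section{Elementary transformations fixing a quartic surface.}

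The goal of this section is Proposition \ref{prop41}, which produces one reflection at a time. Let $S \subset \BP^3$ be a smooth quartic surface.

\begin{definition}\label{def41}
Let $\sC$ be a finite set of smooth irreducible curves on $S$. Choose an order on $\sC$, and blow up its members one after another, each regarded as a curve on the current strict transform of $S$. We denote the resulting threefold by $X(\sC)$.
\end{definition}

Each center is a Cartier divisor on the strict transform of $S$, so this surface stays isomorphic to $S$. Hence all centers are smooth, even when the curves meet, and $X(\sC)$ is an iterated blow-up of $\BP^3$.

No center is contained in an earlier exceptional divisor. So the prime divisors of $X(\sC)$ are those of $\BP^3$, together with one divisor $E_{\Gamma}$ for each $\Gamma \in \sC$. The valuation of $E_{\Gamma}$ is the order of vanishing $\ord_{\Gamma}$ at the generic point of $\Gamma \subset \BP^3$. The pull-back $H$ of the hyperplane class and the $E_{\Gamma}$ form a basis of $N^1(X(\sC))$, and
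\begin{equation}\label{eq41}
-K_{X(\sC)} = 4H - \sum_{\Gamma \in \sC} E_{\Gamma}\,\, .
\end{equation}
Changing the order changes $X(\sC)$ by a pseudo-isomorphism respecting this basis. We may therefore use whichever order is convenient.

Assume that $S$ contains two disjoint lines $\ell$ and $\ell'$. Choose coordinates $(x, y) = (x_0, x_1, y_0, y_1)$ with $\ell = \{x = 0\}$ and $\ell' = \{y = 0\}$. The equation of $S$ is $A + B + C = 0$, where $A$, $B$, $C$ have bidegrees $(3,1)$, $(2,2)$, $(1,3)$ in $(x, y)$. The blow-up of $\BP^3$ along $\ell$ and $\ell'$ is the bundle
$$\pi : P \to \Sigma := \BP^1 \times \BP^1$$
of lines in $\sE = \sO(-1, 0) \oplus \sO(0, -1)$. Its fiber over $([x], [y])$ consists of the points $[\lambda x : \mu y]$. The surface $S \subset P$ is given by
$$A\lambda^2 + B\lambda\mu + C\mu^2 = 0\,\, ,$$
and has degree two over $\Sigma$. As $S$ is reduced, $\Delta := B^2 - 4AC$ is non-zero. Consider
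$$J = \begin{pmatrix} B & 2C \\ -2A & -B \end{pmatrix} : \sE \to \sE(2,2)\,\, ,\quad J^2 = \Delta \cdot {\rm id}\,\, .$$
For $e = (\lambda, \mu)^t$ we have $\det(e, Je) = -2(A\lambda^2 + B\lambda\mu + C\mu^2)$. So $S$ is the locus of eigenlines of $J$. The eigenvalue is a section $w \in H^0(S, \pi^*\sO(2,2))$ with $w^2 = \Delta$.

Fix integers $a, b \ge 2$. For forms $u$ of bidegree $(a, b)$ and $v$ of bidegree $(a-2, b-2)$, define divisors on $S$ by
$$D^+ = \{u + vw = 0\}\,\, ,\quad D^- = \{u - vw = 0\}\,\, .$$

\begin{lemma}\label{lem41}
For general $(u, v)$, the divisors $D^+$ and $D^-$ are distinct smooth irreducible curves. They are not contracted by $\pi$, and they do not belong to any prescribed finite set of curves.
\end{lemma}

\begin{proof}
The linear system of all $u + vw$ contains the pull-back of $|\sO(a, b)|$. So it is free and defines a generically finite morphism. Bertini's theorem gives the assertions on $D^+$, and the substitution $v \mapsto -v$ gives those on $D^-$. If $D^+ = D^-$, then $u$ and $vw$ are linearly dependent, which is false for general $(u, v)$.
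\end{proof}

For such $(u, v)$, let $t$ be the birational self-map of $P$ over $\Sigma$ defined by $u + vJ$. As a Cremona transformation, it is
$$t[x : y] = \big[\,(u + v(B + 2C))\,x : (u - v(2A + B))\,y\,\big]\,\, .$$
Its inverse is defined by $u - vJ$. So replacing $t$ by $t^{-1}$ exchanges the roles of $D^+$ and $D^-$.

\begin{proposition}\label{prop41}
Let $\sC$ be a finite set of smooth irreducible curves on $S$ which contains $\ell$ and $\ell'$, but neither $D^+$ nor $D^-$. Put $X^{\pm} = X(\sC \cup \{D^{\pm}\})$. Then $t$ fixes $S$ pointwise and induces a pseudo-isomorphism $X^+ \dashrightarrow X^-$.

Identify $N^1(X^+)$ with $N^1(X^-)$ by means of the bases above, writing $G$ for both $E_{D^+}$ and $E_{D^-}$. Put
$$F = H - E_{\ell}\,\, ,\quad F' = H - E_{\ell'}\,\, ,\quad \alpha = aF + bF' - G\,\, .$$
Then $t^*$ fixes $F$, $F'$ and every $E_{\Gamma}$ with $\Gamma \in \sC \setminus \{\ell, \ell'\}$, and
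$$t^*H = H + \alpha\,\, ,\quad t^*G = G + 2\alpha\,\, .$$
The same formulas hold for $t^{-1} : X^- \dashrightarrow X^+$.
\end{proposition}

\begin{proof}
Let $Z \subset \Sigma$ be the divisor of $N := \det(u + vJ) = u^2 - v^2\Delta$, and let $R = \pi^{-1}(Z)$. Since $N$ is the norm of $u + vw$, we have $Z = \pi_*D^+$, so the support of $Z$ is irreducible. Since
\begin{equation}\label{eq42}
R|_S = D^+ + D^-
\end{equation}
is reduced, so is $Z$. Thus $R$ is a prime divisor of $P$. The map $t$ is an automorphism of $P \setminus R$. It is the identity on $S \setminus R$, because $u + vJ$ preserves the eigenlines of $J$.

The local ring of $\Sigma$ at the generic point of $Z$ is a discrete valuation ring with uniformizer $N$. Over this ring, $u + vJ$ has elementary divisors $1$ and $N$. In suitable affine fiber coordinates $z$ on the source and $z'$ on the target, $t$ is therefore given by
$$z' = z/N\,\, .$$
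Here $\{z = N = 0\}$ is the kernel of $u + vJ$ over the generic point of $Z$. This kernel is the generic point of $D^+$, since $D^+$ dominates $Z$ and $u + vJ$ vanishes on the lines parametrized by $D^+$. The function $z/N$ is a fiber coordinate on $E_{D^+}$. Hence $t$ maps $E_{D^+}$ birationally onto $R$. The same argument for $t^{-1}$ shows that $t$ maps $R$ birationally onto $E_{D^-}$.

Let $\Gamma \in \sC \setminus \{\ell, \ell'\}$. By (\ref{eq42}), $\Gamma$ is not contained in $R$. So $t$ is a local isomorphism at the generic point of $\Gamma$, and it fixes this point. Therefore $t$ fixes $\ord_{\Gamma}$.

The prime divisors of $X^{\pm}$ are those of $P \setminus R$, the $E_{\Gamma}$ just considered, $R$, and $E_{D^{\pm}}$. We have shown that $t$ maps those of $X^+$ bijectively to those of $X^-$. So $t$ is a pseudo-isomorphism.

The classes $F$ and $F'$ are represented by the preimages of general members of the two rulings of $\Sigma$, and $t$ preserves these divisors. On $X^+$, the strict transform of $R$ has class $2aF + 2bF' - G$. Indeed, $R$ has multiplicity one along $D^+$ and contains no other center of $X^+ \to P$. This gives $t^*G = G + 2\alpha$. Finally, by (\ref{eq41}),
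$$-K_{X^{\pm}} = (2H - G) + F + F' - \sum_{\Gamma \in \sC \setminus \{\ell, \ell'\}} E_{\Gamma}\,\, .$$
As $t^*$ preserves the canonical class, it fixes $2H - G$. Hence $t^*H = H + \alpha$. The assertion on $t^{-1}$ follows on replacing $v$ by $-v$.
\end{proof}

\section{Blow-ups of $\BP^3$ with pseudo-automorphisms of distinct dynamical degrees.}

We now realize the groups of Section 3 geometrically. Parts (1), (2) and (3) of Theorem \ref{main} are deduced from the next theorem at the end of the section.

\begin{theorem}\label{thm51}
Let $S \subset \BP^3$ be a smooth quartic containing pairwise disjoint lines $\ell_1$, $\ell_2$, $\ell_3$. Let $(m_{ij})$, $r$, $V$ and $W_0$ be as in Set-up \ref{set31}. Then there are smooth curves $D_1^+, \ldots, D_r^+$ on $S$ and an embedding $V \subset N^1(X)_{\Q}$, where
$$X = X(\{\ell_1, \ell_2, \ell_3, D_1^+, \ldots, D_r^+\})\,\, ,$$
with the following property. For every $\gamma \in W_0$, there is a pseudo-automorphism $f$ of $X$ which fixes $S$ pointwise, such that $f^*$ acts as $\gamma$ on $V$ and trivially on $N^1(X)_{\Q}/V$. In particular,
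$$d_1(f) = \rho(\gamma)\,\, ,\quad d_2(f) = \rho(\gamma^{-1})\,\, .$$
\end{theorem}

\begin{proof}
For $1 \le k \le r$, let $i$, $j$ be the two elements of $\{1, 2, 3\} \setminus \{\bar{k}\}$. Apply the construction of Section 4 with
$$(\ell, \ell') = (\ell_i, \ell_j)\,\, ,\quad (a, b) = (m_{i\bar{k}}, m_{j\bar{k}})\,\, .$$
We obtain a Cremona transformation $t_k$ and curves $D_k^{\pm}$. By Lemma \ref{lem41}, we can arrange that the $2r$ curves $D_k^{\pm}$ and the three lines are all different. For each sign vector $\epsilon \in \{+, -\}^r$, put
$$X_{\epsilon} = X(\{\ell_1, \ell_2, \ell_3, D_1^{\epsilon_1}, \ldots, D_r^{\epsilon_r}\})\,\, .$$
Thus $X = X_{(+, \ldots, +)}$. We identify all the spaces $N^1(X_{\epsilon})_{\Q}$ by means of the basis
$$H\,\, ,\quad F_i = H - E_{\ell_i}\,\, (1 \le i \le 3)\,\, ,\quad G_k = E_{D_k^{\epsilon_k}}\,\, (1 \le k \le r)\,\, .$$

Let $\epsilon'$ be obtained from $\epsilon$ by changing the $k$-th sign. By Proposition \ref{prop41}, we have a pseudo-isomorphism $X_{\epsilon} \dashrightarrow X_{\epsilon'}$, given by $t_k$ if $\epsilon_k = +$ and by $t_k^{-1}$ if $\epsilon_k = -$. We call it the {\it $k$-th move}. For every $\epsilon$, its pull-back is the operator $1 + \alpha_k \otimes \varphi_k$, where
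$$\alpha_k = \sum_{i=1}^{3} m_{i\bar{k}}F_i - G_k\,\, ,\quad \varphi_k(H) = 1\,\, ,\quad \varphi_k(F_i) = \delta_{i\bar{k}}\,\, ,\quad \varphi_k(G_l) = 2\delta_{kl}\,\, .$$
The value on $F_{\bar{k}}$ comes from the fact that the move fixes $E_{\ell_{\bar{k}}}$. The classes $\alpha_k$ are linearly independent, and
$$\varphi_k(\alpha_l) = m_{\bar{k}\bar{l}} - 2\delta_{kl}\,\, .$$
So we may identify their span with $V$. The $k$-th move then acts as $s_k$ on $V$, and trivially on the quotient by $V$.

Write $\gamma = s_{k_1} \cdots s_{k_n}$, with every index occurring an even number of times. Starting from $X$, perform the moves $k_1, \ldots, k_n$ in this order. Each sign changes an even number of times, so we return to $X$. The composite is a pseudo-automorphism $f$ of $X$ which fixes $S$ pointwise, and $f^*$ acts as required. The formulas for the dynamical degrees follow from (\ref{eq21}), since $\rho(\gamma^{\pm 1}) \ge 1$.
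\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1), (2) and (3)]
Take $r = 3$, a matrix with $P_+ > P_-$, and $\gamma = (s_1s_2s_3)^2$. By Theorem \ref{thm51} and Proposition \ref{prop31}, the map
$$f = t_3^{-1} \circ t_2^{-1} \circ t_1^{-1} \circ t_3 \circ t_2 \circ t_1$$
is a pseudo-automorphism of an iterated blow-up of $\BP^3$ along six curves, and
$$d_1(f) = \theta^2 > \theta'^{\,2} = d_2(f)\,\, .$$
Example \ref{ex31} gives (1). By Proposition \ref{prop32}, the ratios $\log d_2(f)/\log d_1(f)$ are dense in $[1/2, 1]$. The ratios for the inverse maps are then dense in $[1, 2]$. This proves (2).

For (3), take the matrix of Example \ref{ex31} and any $r \ge 3$. The maps in Theorem \ref{thm51} generate a group acting on $V$ through $W_0$, which is Zariski dense in ${\rm SL}(V)$ by Proposition \ref{prop33}. Let $f$ correspond to the element of Corollary \ref{cor31}. Then $d_1(f) = \theta_1$ and $d_2(f) = \theta_r^{-1}$ are units of degree $r$. As $r \ge 3$, they are multiplicatively independent by (\ref{eq31}).
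\end{proof}

\section{Comparison with Kummer examples and with automorphisms.}

It remains to prove Theorem \ref{main} (4). Propositions \ref{prop61} and \ref{prop62} provide the two obstructions that we need. We use Abhyankar's lemma: if a divisorial valuation has center of codimension $\ge 2$ on a smooth variety, then its residue field is the function field of a ruled variety.

\begin{proposition}\label{prop61}
Let $f$ be a birational self-map of a smooth threefold $X$ with $d_1(f) > 1$. If $f$ fixes pointwise a prime divisor $S$ which is not uniruled, then $f$ is not of Kummer type.
\end{proposition}

\begin{proof}
Suppose that $\nu \circ g = f^n \circ \nu$ as in Definition \ref{def1}. The valuation $\ord_S$ has finitely many extensions to $\C(A)$, and $g$ permutes them. Their residue fields are finite extensions of $\C(S)$, on which $f$ acts trivially. After passing to an iterate, $g$ fixes one of the extensions and acts trivially on its residue field.

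This residue field is not ruled, because $S$ is not uniruled. So the center of the extension on $A$ is a surface, and $g$ fixes it pointwise. Hence the linear part of $g$ has eigenvalues $1$, $1$, $\zeta$. Its determinant has absolute value $1$, so $|\zeta| = 1$ and $d_1(g) = 1$. This contradicts Theorem \ref{thm21} (1).
\end{proof}

The eigenvalue $d_2/d_1$ in the next statement also appears in Lo Bianco's study \cite{LB19} of automorphisms of threefolds.

\begin{proposition}\label{prop62}
Let $f$ be a pseudo-automorphism of a smooth rational threefold $X$ with $d_1(f) \ne d_2(f)$. If $f$ is birationally conjugate to an automorphism $g$ of a smooth threefold $Y$, then $d_2(f)/d_1(f)$ is an eigenvalue of $f^* | N^1(X)$.
\end{proposition}

\begin{proof}
Write $d_p = d_p(f) = d_p(g)$. Both numbers are $> 1$ by log-concavity. By the Perron--Frobenius theorem for cones, there are non-zero nef classes $L_+$, $L_-$ on $Y$ with $g^*L_+ = d_1L_+$ and $g^*L_- = d_2^{-1}L_-$. They are not proportional, so the curve class $L_+ \cdot L_-$ is non-zero by the Hodge index theorem. It is an eigenvector of $g^*$ with eigenvalue $d_1/d_2$. By duality, $d_2/d_1$ is an eigenvalue of $g^* | N^1(Y)$.

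Identify the function fields of $X$ and $Y$. The prime divisors of $X$ which are not divisors on $Y$ form a finite $f$-invariant set, and similarly with $X$ and $Y$ exchanged. Dividing $N^1(X) = {\rm Pic}\,(X)$ and $N^1(Y) = {\rm Pic}\,(Y)$ by the classes of these divisors, we obtain equivariantly isomorphic groups. So $f^*$ and $g^*$ have the same eigenvalues, apart from roots of unity. As $d_2/d_1$ is not a root of unity, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Each of our maps satisfies $d_1(f) \ne d_2(f)$. Applying Theorem \ref{thm21} (2) to $f^n$ or to $f^{-n}$, we see that every iterate is primitive. As $f$ fixes the K3 surface $S$ pointwise, it is not of Kummer type by Proposition \ref{prop61}.

Let $f$ be the map constructed for (3), and suppose that $f^n$ is birationally conjugate to an automorphism for some $n \ge 1$. The eigenvalues of $(f^n)^*$ on $N^1(X)$ are $1$ and the $\theta_j^n$. By Proposition \ref{prop62}, $(\theta_1\theta_r)^{-n} \ne 1$ is one of them. Hence $\theta_1\theta_r\theta_j = 1$ for some $j$. For $r \ge 4$, this contradicts (\ref{eq31}).
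\end{proof}

\begin{corollary}\label{cor61}
Fix the data of Set-up \ref{set31} and $\gamma \in W_0 \setminus \{1\}$. As $S$ varies, the maps $f$ of Theorem \ref{thm51} represent uncountably many conjugacy classes in ${\rm Bir}\,(\BP^3)$.
\end{corollary}

\begin{proof}
The non-uniruled prime divisors fixed pointwise by $f \ne {\rm id}$ are finite in number, and $S$ is one of them. By Abhyankar's lemma, their birational classes depend only on the conjugacy class of $f$. Birational K3 surfaces are isomorphic, and a K3 surface has only countably many quartic models up to projective equivalence. So each conjugacy class arises from at most countably many ${\rm PGL}_4$-orbits of quartics.

On the other hand, the smooth quartics containing three given disjoint lines form a non-empty open subset of a projective space of dimension at least $34 - 15 = 19$. Countably many orbits of the $15$-dimensional group ${\rm PGL}_4$ cannot cover it.
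\end{proof}

\end{document}
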